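\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbf F}
\def\P{\mathbf P}
\def\G{\mathbf G}
\def\H{\mathbf H}
\newcommand{\reals}{\mathbb R}

\title[The temporal logic of Minkowski spacetime: a short proof]{A short proof that the temporal logic of two dimensional Minkowski spacetime is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Order the events of two dimensional Minkowski spacetime by causal accessibility, either reflexively or irreflexively, and interpret the tense operators $\F$ and $\P$ by this order and its converse. Hirsch and Reynolds proved that in both cases validity is decidable, and indeed PSPACE-complete.

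We give a shorter proof. Every labelled rectangle can be cut into five vertical strips whose boundaries are obtained, in four rounds of simple operations, from those of rectangles with shorter chains of labels. Decidability and the space bound both follow from this one induction.
\end{abstract}

\maketitle

\section{Introduction}

Relativistic spacetime has served as an example in tense logic since Prior \cite{Pri67}. When only the future operator is allowed, its logic is well understood. Goldblatt \cite{Gol80} identified the logic of reflexive causal accessibility as $\mathbf{S4.2}$, and Shapirovsky and Shehtman \cite{SS03} axiomatised irreflexive slower than light accessibility. The past operator makes matters much harder, because formulas can then detect both the dimension of spacetime and the completeness of the real line. Hirsch and Reynolds \cite{HR18} proved that, with one spatial dimension, the temporal logics of reflexive and of irreflexive causal accessibility are decidable and PSPACE-complete. The purpose of this paper is to give a simpler proof of their result (theorems~\ref{thm:decidable} and~\ref{thm:complexity} below).

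The proof in \cite{HR18} summarises a rectangular piece of a model by a finite \emph{boundary map}, and shows that the boundary maps of models are generated by \emph{joins}, \emph{limits} and \emph{shuffles}. To do so it studies the frontier curves of the lowest and highest clusters in a rectangle, finds limits by Ramsey's theorem, and factors the intersection of the two curves by an equivalence relation which is closed under limits. That argument gives no useful bound on the nesting of the operations, so a second analysis of the models is needed to schedule a computation in polynomial space. Hirsch and McLean adapted the method to slower than light accessibility \cite{HM18}, and gave a streamlined account of the causal case \cite{HM20} in which limits are taken towards a corner of the rectangle. It has the same two stages.

We keep the boundary maps and the induction on height, but change the induction step. Two monotone real functions record where the lowest cluster ends and where the highest begins. Call a vertical strip \emph{tame} if finitely many vertical cuts, followed by one horizontal cut in each piece, separate these two clusters. We make no attempt to decompose the part of a rectangle which is not tame. Instead we discard its interior and put in its place a single periodic \emph{staircase}, or a single shuffle, made from tame pieces. This need be done at most twice, so the rectangle falls into five strips and each unit of height costs only five rounds of operations. The space bound is then immediate, since one round is no harder than graph reachability. We need no topology of plane curves, no Ramsey theorem and no iteration of limits within the induction step, and all our rectangles are closed.

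Traces, boundary maps, joins, shuffles, the induction on height and the use of uncountability to find a one point member of a shuffle are taken from \cite{HR18}. Our staircases are a variant of the limits of \cite{HM18,HM20}, and the relation $\ll$ of section~\ref{sec:dec} is a relative of the vertical displacement of \cite{HR18}. Shuffles and the condensation argument that produces them go back to work on linear orders \cite{LL66,BG85}, and decompositions of bounded depth give PSPACE bounds for linear time in \cite{Rey10,Rab12}. Labelling points by whole clusters and choosing types afterwards is a standard device, see for example \cite{Hir24}. Vertical strips are used for a related logic of the plane in \cite{MPS15}. Our proof of the upper bound assumes no result from these papers. For the lower bound we quote the same two facts about $\mathbf{S4.2}$ as \cite{HR18} does.

Section~\ref{sec:prelim} turns satisfiability into the problem of filling in one labelled boundary. Section~\ref{sec:BM} defines the operations on boundary maps and shows that they are sound. Section~\ref{sec:dec} contains the induction, and section~\ref{sec:complexity} reads off the complexity.

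\section{Preliminaries}\label{sec:prelim}

\subsection{Formulas and Frames}
Formulas are generated from propositional letters by $\neg,\vee,\F,\P$, and $\G,\H$ abbreviate $\neg\F\neg,\ \neg\P\neg$. The formula $\F\psi$ holds at a point $z$ if $\psi$ holds at some point accessible from $z$, and $\P$ refers in the same way to the converse relation. With the two light lines through the origin as axes, spacetime is $\reals^2$ and reflexive causal accessibility is the product order
\[(x,y)\leq(x',y')\iff x\leq x'\text{ and }y\leq y'.\]
We write $z<w$, and call $w$ \emph{later} than $z$, if $z\leq w$ and $z\neq w$. The coordinate $x$ increases to the East and $y$ to the North. The \emph{dual} of a statement is obtained by turning the plane through a half turn, reversing all orders and exchanging future with past.

\begin{lemma}\label{lem:refl}
Satisfiability over $(\reals^2,\leq)$ reduces in polynomial time to satisfiability over $(\reals^2,<)$.
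\end{lemma}
\begin{proof}
Given $\phi$, take a new letter $p_\psi$ for each subformula $\psi$. Let $\theta$ be the conjunction, over all subformulas, of the appropriate one of
\begin{gather*}
p_q\leftrightarrow q\quad(q\text{ a letter}),\qquad p_{\neg\psi}\leftrightarrow\neg p_\psi,\qquad p_{\psi\vee\chi}\leftrightarrow(p_\psi\vee p_\chi),\\
p_{\F\psi}\leftrightarrow(p_\psi\vee\F p_\psi),\qquad p_{\P\psi}\leftrightarrow(p_\psi\vee\P p_\psi).
\end{gather*}
Over $(\reals^2,<)$ the prefix $\G\H$ means `everywhere'. So $\G\H\theta$ says that each $p_\psi$ holds exactly where $\psi$ holds in the reflexive reading, and we may map $\phi$ to $p_\phi\wedge\G\H\theta$.
\end{proof}

\subsection{Filtration}
Fix a formula $\phi$, to be tested for satisfiability over $(\reals^2,<)$. If $\phi$ is true somewhere then $\P\F\phi$ is true everywhere. Let $\Sigma$ be the set of subformulas of $\P\F\phi$ and let $n=|\Sigma|$. Members of $\Sigma$ of the forms $\F\psi$ and $\P\psi$ are called \emph{future} and \emph{past formulas}. A \emph{type} is a subset of $\Sigma$ which contains $\P\F\phi$ and obeys the truth tables for $\neg$ and $\vee$. For types $t,t'$ let $t\lesssim t'$ mean that
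\begin{align*}
(\psi\in t'\text{ or }\F\psi\in t')&\Rightarrow\F\psi\in t&&\text{for all }\F\psi\in\Sigma,\\
(\psi\in t\text{ or }\P\psi\in t)&\Rightarrow\P\psi\in t'&&\text{for all }\P\psi\in\Sigma.
\end{align*}
This relation is transitive. An \emph{inner label} is a class of the equivalence relation `$t=t'$ or $t\lesssim t'\lesssim t$', so it is either a cluster of reflexive types or a single irreflexive type. Inner labels inherit $\lesssim$, and the types in one label contain the same future and past formulas. An inner label \emph{demands} the formula $\F\psi$ (or $\P\psi$) if that formula belongs to its types, and \emph{supplies} it if $\psi$ belongs to at least one of its types.

For points at infinity we add eight \emph{outer labels}, the non-zero elements of $\{-1,0,1\}^2$. To compare two labels of which at least one is outer, count any inner label as $(0,0)$ and let $\lesssim$ be the reflexive product order. An outer label supplies nothing. It demands all future formulas if it has a coordinate $-1$, all past formulas if it has a coordinate $1$, and nothing else. A label $a$ is \emph{reflexive} if $a\lesssim a$. The labels have the following properties.
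\begin{itemize}
\item[(L1)] The relation $\lesssim$ is transitive and antisymmetric, and a chain of reflexive labels has at most $n+5$ members.
\item[(L2)] If $a\lesssim b$ and $b$ demands or supplies a future formula, then $a$ demands it. The dual also holds.
\end{itemize}
Only the bound in (L1) needs comment. Along a chain of inner labels, future demands can only be lost and past demands can only be gained, and two reflexive inner labels with the same demands are equal. So a chain has at most $n+1$ reflexive inner labels, and it passes through at most five elements of $\{-1,0,1\}^2$.

\subsection{Rectangle models}
A \emph{rectangle} is a product of two non-empty closed intervals of $[-\infty,\infty]$. It is \emph{degenerate} if one of them is a point, and \emph{proper} otherwise. Its sides are named $N,S,E,W$, and an \emph{open side} is a side without its endpoints. The \emph{upper boundary} is $N\cup E$, the \emph{lower boundary} is $S\cup W$, and the remaining points form the \emph{interior}. A point is \emph{real} if both its coordinates are finite.

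A map $h$ from a rectangle, or from $\reals^2$, to labels is \emph{coherent} if $z<w$ implies $h(z)\lesssim h(w)$. By transitivity it is enough to check this along horizontal and vertical lines. A point demands or supplies whatever its label does.

\begin{definition}
Let $z$ be a point of a labelled rectangle which demands a future formula $\delta$. A \emph{witness} for this demand is a point $w>z$ which supplies $\delta$. An \emph{answer} is either a witness, or a point $w\geq z$ on the upper boundary which demands $\delta$. Past demands are treated dually. A \emph{rectangle model} is a coherent labelling of a rectangle in which every demand has an answer.
\end{definition}

Points of the upper boundary answer their own future demands, and dually, so every coherent labelling of a degenerate rectangle is a model. We may \emph{rescale} a model by applying an increasing bijection in each coordinate.

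The \emph{standard labelling} of the boundary of $[-\infty,\infty]^2$ gives $(x,y)$ the outer label $(\epsilon(x),\epsilon(y))$, where $\epsilon(\pm\infty)=\pm1$ and $\epsilon$ is zero on $\reals$.

\begin{lemma}\label{lem:truth}
The formula $\phi$ is satisfiable over $(\reals^2,<)$ if and only if the standard labelling extends to a rectangle model on $[-\infty,\infty]^2$.
\end{lemma}
\begin{proof}
Given a valuation satisfying $\phi$, label each real point by the class of the type true there. The labelling is coherent, the demands of real points have witnesses, and the demands of boundary points are answered at the North West or South East corner.

Conversely let $h$ be such a model. A real point is later than points labelled $(-1,0)$ and $(0,-1)$ and earlier than points labelled $(1,0)$ and $(0,1)$, so its label is inner. The boundary points later than it neither demand nor supply future formulas, and dually. So each demand of a real point has a real witness.

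For each inner label $a$, partition $\reals$ into dense sets $D_t$ ($t\in a$). Let $\tau(x,y)$ be the type $t\in h(x,y)$ with $x+y\in D_t$. We show, for real points, that $\F\psi\in\tau(z)$ if and only if $\psi\in\tau(w)$ for some $w>z$. From right to left this is coherence. If $\F\psi\in\tau(z)$, choose among the witnesses one, $w$, whose label is maximal. If $h(w)$ is irreflexive then it consists of one type, and $\psi\in\tau(w)$. Otherwise $w$ demands $\F\psi$ by (L2), so it has a witness $w'$ of its own, and $h(w')=h(w)$ by maximality. Then $h$ is constant on the segment from $w$ to $w'$, and $\tau$ takes every value in $h(w)$ there, including one which contains $\psi$.

The dual equivalence holds too. Make each letter $q$ true at the points $z$ with $q\in\tau(z)$. By induction on formulas, $\tau(z)$ is the set of members of $\Sigma$ true at $z$. It contains $\P\F\phi$, so $\phi$ is true somewhere.
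\end{proof}

\begin{lemma}\label{lem:glue}
The restriction of a rectangle model to a subrectangle is a rectangle model. If a horizontal or vertical line cuts a labelled rectangle into two rectangle models, then the whole is a rectangle model.
\end{lemma}
\begin{proof}
Let $z$ lie in a subrectangle with North East corner $z^+$, and let $w$ answer a future demand of $z$. If $w$ lies in the subrectangle it is still an answer. If not, the coordinatewise minimum of $w$ and $z^+$ is an answer, by (L2).

For the second part, coherence along lines follows from transitivity. An answer to a future demand in one of the pieces is an answer in the whole, unless it is a point of the cut, regarded as part of the upper boundary of the Western or Southern piece. That point has the same demand, and we use its answer in the other piece. Past demands are dual in both parts.
\end{proof}

In a proper rectangle, any finitely many interior points have a common earlier and a common later interior point. Hence the interior of a proper rectangle model $h$ contains labels $a,b$ with $a\lesssim h(z)\lesssim b$ for every interior $z$. They are reflexive, and we call them the \emph{extreme labels} of $h$. The \emph{height} of a rectangle model is the largest size of a chain of reflexive labels occurring in its interior. It is at most $n+5$, and it is zero just for degenerate rectangles.

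\section{Boundary Maps}\label{sec:BM}

On a coherently labelled horizontal or vertical closed segment, each label occupies an interval. Let $z_0<\dots<z_r$ be the endpoints of these intervals. The \emph{trace} of the segment is the sequence
\[(m_0,a_1,m_1,\dots,a_r,m_r),\]
where $m_i$ is the label at $z_i$ and $a_i$ is the label strictly between $z_{i-1}$ and $z_i$. A sequence of this form is a trace exactly when each term is $\lesssim$ the next and the $a_i$ are distinct and reflexive. In particular $r\leq n+5$. Two segments with the same trace differ only by a rescaling. Deleting $m_0$ and $m_r$ gives the \emph{open trace}, which also makes sense for a whole line. A segment or line \emph{runs from $a$ to $b$} if $a_1=a$ and $a_r=b$.

\begin{definition}
A \emph{boundary map} $\partial$ consists of the four traces $\partial(N),\partial(S),\partial(E),\partial(W)$ of a labelling of the boundary of a rectangle which is coherent on each side. It is proper, degenerate or \emph{one point} if the rectangle is. It is \emph{realisable} if it is the boundary map of a rectangle model.
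\end{definition}

We shall speak of the points of a boundary map, meaning those of such a labelling. Our conditions only ever compare points on a common side, so they can be read off from the traces.

If $\partial(E)=\partial'(W)$, the \emph{horizontal join} of $\partial$ and $\partial'$ is the boundary map obtained by placing $\partial'$ to the East of $\partial$ and erasing the common side. Its $N$ and $S$ traces are found by concatenation, merging the two intervals at the junction if they have the same label. A \emph{row} over a set $X$ of boundary maps is the result of joining a finite non-empty sequence of members of $X$ in this way, from West to East. \emph{Columns} are defined likewise, using vertical joins.

Our other operation puts a boundary around a labelling of the whole plane. We first describe the two patterns which will be used for the plane, see figure~\ref{fig:bands}.

\begin{figure}
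\begin{tikzpicture}[scale=.75]
\draw (-.3,-.3) grid (4.3,4.3);
\foreach \p/\q in {0/3,1/2,2/1,3/0} \node at (\p+.5,\q+.5) {$\partial^+$};
\foreach \p/\q in {0/2,1/1,2/0} \node at (\p+.5,\q+.5) {$\partial^-$};
\foreach \p/\q in {0/0,0/1,1/0} \node at (\p+.5,\q+.5) {$a$};
\foreach \p/\q in {1/3,2/3,3/3,2/2,3/2,3/1} \node at (\p+.5,\q+.5) {$b$};
\begin{scope}[xshift=7.5cm]
\draw[dotted,thick] (-.3,4.3)--(4.3,-.3);
\draw[fill=white] (1.5,1.5) rectangle (2.5,2.5);
\draw[fill=white] (.4,3.1) rectangle (.9,3.6);
\draw[fill=white] (3.1,.4) rectangle (3.6,.9);
\draw[fill=white] (1.1,2.7) rectangle (1.3,2.9);
\draw[fill=white] (2.7,1.1) rectangle (2.9,1.3);
\node at (.8,.8) {$a$};
\node at (3.2,3.2) {$b$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:bands}The bands made from a staircase and from a shuffle.}
\end{figure}

\begin{definition}\label{def:patterns}
Let $a,b$ be reflexive labels and let $X$ be a set of boundary maps.
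\begin{description}
\item[Staircases] An \emph{$(a,b)$-staircase over $X$} is a pair of proper maps $\partial^-,\partial^+\in X$ such that the lower boundary of $\partial^-$ is constantly $a$, the upper boundary of $\partial^+$ is constantly $b$,
\[\partial^-(N)=\partial^+(S),\qquad\partial^-(E)=\partial^+(W),\]
and the side $\partial^+(W)$ runs from $a$ to $b$. The open trace of this side is the \emph{section} of the staircase.
\item[Shuffles] An \emph{$(a,b)$-shuffle over $X$} is a set $Y\subseteq X$ of at most $n+1$ maps, including a one point map, which satisfies the following conditions and their duals.
\begin{itemize}
\item[(S1)] Every label $m$ in a member of $Y$ satisfies $a\lesssim m\lesssim b$.
\item[(S2)] Every future demand on the upper boundary of a member of $Y$ either has a witness on that boundary or is also a demand of $b$.
\item[(S3)] Every future demand of $a$ is supplied by $a$, or is demanded or supplied by the South West corner of some member of $Y$.
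\end{itemize}
\end{description}
An \emph{$(a,b)$-band} is a coherent labelling of $\reals^2$ in which every horizontal and vertical line runs from $a$ to $b$, and every demand has a witness, except possibly for future formulas demanded by $b$ and past formulas demanded by $a$.
\end{definition}

Duality exchanges $a$ with $b$ and $\partial^-$ with $\partial^+$, so all three notions are self-dual.

\begin{lemma}\label{lem:band}
If there is an $(a,b)$-staircase or an $(a,b)$-shuffle over a set of realisable boundary maps, then there is an $(a,b)$-band. In the case of a staircase, the band can be chosen so that the section is the open trace of the line $x=0$.
\end{lemma}
\begin{proof}
For a staircase, realise $\partial^-,\partial^+$ by models $h^-,h^+$ on the unit square. Rescale $h^-$ so that its $N$ and $E$ sides match the $S$ and $W$ sides of $h^+$ point for point. For integers $i,j$, label the square $[i,i+1]\times[j,j+1]$ by the constant $a$ if $i+j<-1$, by $h^-$ if $i+j=-1$, by $h^+$ if $i+j=0$, and by the constant $b$ if $i+j>0$. These are all models and neighbouring squares agree. So each square $[-k,k]^2$, for $k$ a positive integer, is a model by lemma~\ref{lem:glue}. The labelling is therefore coherent, and its lines are as required. Given $z$, take $k$ so large that $z$ is interior to $[-k,k]^2$ and all later points of the upper boundary are labelled $b$. This shows that each future demand of $z$ has a witness or is a demand of $b$. Past demands are dual.

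For a shuffle $Y$, choose $\partial_s\in Y$ for each $s\in\reals$, so that every member of $Y$ is used on a dense set and a one point map is used at every irrational $s$. For any countable $D\subseteq\reals$ there is a continuous non-decreasing surjection $\reals\to\reals$ whose fibre over $s$ has more than one point exactly when $s\in D$: stretch the $j$th point of $D$ to an interval of length $2^{-j}$. Choose two such maps $\pi_1,\pi_2$ so that the rectangle
\[K_s=\pi_1^{-1}(s)\times\pi_2^{-1}(-s)\]
is degenerate in the same directions as $\partial_s$, and put on $K_s$ a model realising $\partial_s$. These rectangles partition the zero set of $\sigma(x,y)=\pi_1(x)+\pi_2(y)$. Use the label $a$ where $\sigma<0$ and $b$ where $\sigma>0$.

The function $\sigma$ is monotone, and comparable points of its zero set lie in the same $K_s$, so (S1) gives coherence. Horizontal and vertical lines run from $a$ to $b$. Now let $z=(x,y)$ demand a future formula $\delta$ which $b$ does not demand, so that $\sigma(z)\leq0$. If $z\in K_s$, the answer in $K_s$ is a witness or leads to one by (S2). If $\sigma(z)<0$, then some later point is labelled $a$, and all points of $K_s$ are later than $z$ whenever $\pi_1(x)<s<-\pi_2(y)$. Every member of $Y$ is used for some such $s$. So (S3) provides a witness, either directly or through the previous case. Past demands are dual.
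\end{proof}

\begin{definition}\label{def:completion}
A proper boundary map $\partial$ \emph{fits} a pair $(a,b)$ of reflexive labels if the following conditions and their duals hold.
\begin{itemize}
\item[(F1)] Every future demand on the lower boundary either has an answer on the lower boundary or is also a demand of $a$.
\item[(F2)] Every future demand of $b$ is supplied by $b$, or is demanded throughout the open side $N$, or is demanded throughout the open side $E$.
\end{itemize}
The side $S$ or $W$ is \emph{sealed} if $m\lesssim a$ for every label $m$ in its open trace. Dually, $N$ or $E$ is sealed if $b\lesssim m$ for every such $m$. We call $\partial$ a \emph{completion over $X$} if it fits some pair $(a,b)$ for which either
\begin{itemize}
\item[(C1)] all four sides are sealed, and there is an $(a,b)$-staircase or an $(a,b)$-shuffle over $X$; or
\item[(C2)] the open trace of $W$ or of $E$ is the section of an $(a,b)$-staircase over $X$, and the other three sides are sealed.
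\end{itemize}
\end{definition}

\begin{lemma}\label{lem:fit}
The boundary map of a proper rectangle model fits its extreme labels $(a,b)$.
\end{lemma}
\begin{proof}
Let the model be $h$, with domain $[0,1]^2$. For (F1), let $z$ on the lower boundary have a future demand. If $z$ is on the upper boundary as well, it is its own answer. Otherwise suppose that an answer $w$ lies off the lower boundary. The midpoint of $z$ and $w$ is then interior, so $a\lesssim h(w)$ and (L2) applies.

For (F2), let $b$ demand $\delta$, and suppose that points $(x,1)$ and $(1,y)$ of the two open sides do not. Choose an interior point $z$ labelled $b$ whose coordinates exceed $x$ and $y$ respectively. By (L2), no boundary point later than $z$ demands or supplies $\delta$. So the answer for $z$ is an interior witness, and its label must be $b$.
\end{proof}

Let $B_0$ be the set of degenerate boundary maps, and let $B_{i+1}$ be the set of all rows, columns and completions over $B_i$. A row may have just one member, so $B_i\subseteq B_{i+1}$.

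\begin{lemma}\label{lem:sound}
Every member of every $B_i$ is realisable.
\end{lemma}
\begin{proof}
We use induction on $i$, the case of $B_0$ being clear. For rows and columns, rescale the models so that they agree on their common sides and apply lemma~\ref{lem:glue}.

Let $\partial$ be a completion and take the band given by lemma~\ref{lem:band}. Let $R=I\times[-\infty,\infty]$, where $I=[-\infty,\infty]$ in case (C1), while in case (C2) $I$ is $[0,\infty]$ or $[-\infty,0]$ according as the section is on $W$ or on $E$. Label the real points of $R$ by the band, and the other points so that the boundary map is $\partial$. Each side is coherent. So is every other horizontal or vertical line, because the sides at infinity are sealed.

The three choices of $I$ are together closed under duality, so it is enough to answer a future demand $\delta$ of a point $z$ off the upper boundary. First let $z$ be real. If the band contains a witness $(x,y)$, then either this lies in $R$, or $I=[-\infty,0]$ and $(0,y)$ is an answer by (L2). If there is no witness then $b$ demands $\delta$. Among the points of $R$ later than $z$ are a point labelled $b$ and points of both open sides $N$ and $E$, so (F2) gives an answer.

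Now let $z$ have a coordinate $-\infty$. By (F1) we may suppose that $a$ demands $\delta$. Since the lines of the band begin with $a$, some real point of $R$ later than $z$ is labelled $a$. Its answer serves for $z$.
\end{proof}

\section{Decidability}\label{sec:dec}

\begin{lemma}\label{lem:main}
The boundary map of a rectangle model of height $k$ belongs to $B_{5k}$.
\end{lemma}
\begin{proof}
We use induction on $k$. Models of height zero are degenerate, so let $h$ have height $k>0$, domain $[0,1]^2$ and extreme labels $a,b$. Staircases, shuffles and sealed sides will always refer to this pair. Put $X_i=B_{5(k-1)+i}$, and say that a subrectangle is \emph{in} $X_i$ if the restriction of $h$ to it has its boundary map in $X_i$. We must show that $[0,1]^2$ is in $X_5$.

If $a=b$ then the interior is constant, all four sides are sealed, and the one point map labelled $a$ forms a shuffle by itself. So $[0,1]^2$ is in $X_1$, by lemma~\ref{lem:fit} and (C1).

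Suppose that $a\neq b$. Let $A^-$ and $A^+$ be the sets of interior points labelled $a$ and $b$ respectively. They are disjoint, and within the interior $A^-$ is closed downwards and $A^+$ upwards. A subrectangle whose interior misses $A^-$ or misses $A^+$ has smaller height, since any chain of its interior labels can be extended by $a$ or by $b$. It is therefore in $X_0$. For $0<x<1$ put
\[f(x)=\sup\bigl(\{0\}\cup\{y:(x,y)\in A^-\}\bigr),\qquad g(x)=\inf\bigl(\{1\}\cup\{y:(x,y)\in A^+\}\bigr).\]
Arguments of $f$ and $g$ are always understood to lie in $(0,1)$. Both functions are non-increasing, and $f\leq g$. An interior point $(x,y)$ lies in $A^-$ if $y<f(x)$, and in $A^+$ if $y>g(x)$. Write
\[u\ll u'\iff g(u')<f(u),\]
and note that this implies $u<u'$. A closed interval $[x,x']\subseteq[0,1]$ is \emph{level} if there is no pair $u\ll u'$ in $(x,x')$, and it is \emph{tame} if it can be divided into finitely many level intervals. Both properties pass to subintervals. Hence `being the endpoints of a tame interval' is an equivalence relation on $[0,1]$ whose classes are intervals. We refer to them simply as \emph{classes}.

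\begin{claim}\label{cl:tame}
If $I$ is tame then every subrectangle $I\times J$ is in $X_2$.
\end{claim}
We may suppose that $I$ is not a point. If $I$ is level, let $y$ be the supremum of $f$ on the interior of $I$, so that $f\leq y\leq g$ there. The horizontal line at $y$ cuts $I\times J$ into at most two pieces. The interior of the Northern one misses $A^-$ and that of the Southern one misses $A^+$, so $I\times J$ is in $X_1$. For tame $I$ we take a row of such rectangles.

\medskip

Call $c\in(0,1]$ \emph{closing} if no interval $[x,c]$ with $x<c$ is level. Dually, call $o\in[0,1)$ \emph{opening} if no interval $[o,x]$ with $x>o$ is level. The next claim and its dual follow directly from the definitions.

\begin{claim}\label{cl:ends}
A closing point is the least point of its class. If a class omits its supremum $s$ then $s$ is closing, and if it contains $s$ then $s$ is opening or $s=1$.
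\end{claim}

Let $c$ be closing and $0<x<c$. There is a pair $u\ll u'$ in $(x,c)$, and so $x\ll u'<c$ as $f$ is non-increasing. Thus, if we put $\lambda(c)=\inf_{x<c}g(x)$ for closing $c$, and dually $\rho(o)=\sup_{x>o}f(x)$ for opening $o$, then
\begin{equation}\label{eq:strict}
\lambda(c)<f(x)\quad\text{for all }x<c,\qquad\qquad g(x)<\rho(o)\quad\text{for all }x>o.
\end{equation}

\begin{claim}\label{cl:corner}
If $c$ is closing, then any proper subrectangle with South East corner $(c,\lambda(c))$ has sealed sides $S$ and $E$, and its boundary map fits $(a,b)$.
\end{claim}
By \eqref{eq:strict}, each point of the open side $S$ has points of $A^-$ immediately to its North. By the definition of $\lambda(c)$, each point of the open side $E$ has points of $A^+$ immediately to its West. So these sides are sealed, the extreme labels of the subrectangle are $a$ and $b$, and lemma~\ref{lem:fit} applies. Dually, a North West corner $(o,\rho(o))$ seals the sides $N$ and $W$.

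\begin{claim}\label{cl:stair}
If a class $C$ omits its supremum, then there is $x\in C\cap(0,1)$ such that $g(x)<1$ and the open trace of $\{x\}\times[0,1]$ is the section of a staircase over $X_2$.
\end{claim}
The supremum is closing, so $C$ contains a sequence $x_0\ll x_1\ll x_2\ll\cdots$. For $i\geq1$ we have $0<f(x_i)\leq g(x_i)<1$, so the vertical segment at $x_i$ runs from $a$ to $b$. There are only finitely many traces, so two of these segments, at $x<x'$ say, have the same open trace $v$. As $x\ll x'$, we can choose $y^-,y,y^+$ with
\[0<y^-<f(x')\leq g(x')<y<f(x)\leq g(x)<y^+<1.\]
The rectangles $R^-=[x,x']\times[y^-,y]$ and $R^+=[x,x']\times[y,y^+]$ are in $X_2$ by claim~\ref{cl:tame}, and they share a horizontal side. The lower boundary of $R^-$ lies in $A^-$ and the upper boundary of $R^+$ lies in $A^+$. Finally, the $E$ side of $R^-$ and the $W$ side of $R^+$ both have the trace $(a,v,b)$. This is the required staircase.

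\begin{claim}\label{cl:shuffle}
If $o<c$, where $o$ is opening and $c$ is closing, then there is a staircase or a shuffle over $X_2$.
\end{claim}
By claim~\ref{cl:stair} and its dual we may suppose that every class is a closed interval. By claim~\ref{cl:ends} and its dual, $(o,c)$ is then a union of classes $[x,x']$, each with $x$ closing and $x'$ opening. To such a class we attach the \emph{block}
\[[x,x']\times[\rho(x'),\lambda(x)].\]
For $u\in[x,x']$, monotonicity and \eqref{eq:strict} give
\[0<\rho(x')\leq f(u)\leq g(u)\leq\lambda(x)<1.\]
So the blocks are rectangles in the interior of the square, and they cover all points of $(o,c)\times(0,1)$ outside $A^-\cup A^+$. They are in $X_2$ by claim~\ref{cl:tame}, and they satisfy (S1).

Some block is a point. Indeed, the classes in $(o,c)$ are compact intervals partitioning an open interval, so their natural order is dense, Dedekind complete and without endpoints. A countable dense order without endpoints is isomorphic to the rationals, which are not complete, so there are uncountably many blocks. Their horizontal projections are disjoint. So are their vertical projections: if one class ends at $x'$ and another begins at $x''>x'$, then $\lambda(x'')\leq g(u)<\rho(x')$ for $x'<u<x''$. Hence only countably many blocks have a projection of positive length.

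For (S2), let a point on the upper boundary of the block of $[x,x']$ demand a future formula $\delta$, and let $w$ be an answer in the whole square. If $w$ is in the block, it is a witness on the upper boundary of the block. Otherwise $w$ lies further North than $\lambda(x)$ or further East than $x'$. It is then later than $(x,\lambda(x)+\varepsilon)$ or than $(x'+\varepsilon,\rho(x'))$, for small $\varepsilon>0$. Both these points lie in $A^+$, the second by \eqref{eq:strict}, so $b$ demands $\delta$ by (L2).

For (S3), let $a$ demand but not supply a future formula $\delta$. If $b$ demands $\delta$ then so does the South West corner of every block, so suppose that it does not. Take $z=(u,y)\in A^-$ with $o<u<c$ and $\lambda(c)<y<f(u)$, and let $w$ answer $\delta$ for $z$. There is a point of $A^+$ due North of $z$, since $g(u)<1$, and there is one due East of $z$ with first coordinate less than $c$, since $y>\lambda(c)$. By (L2), $w$ is neither in $A^+$ nor later than a point of $A^+$. So $w$ lies in $(o,c)\times(0,1)$, and therefore it is a witness. It is not in $A^-$, as $a$ does not supply $\delta$. Thus $w$ is in a block, and the South West corner of that block supplies or demands $\delta$.

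The dual conditions are proved dually. Keep a one point block, and one block for each future or past formula for which (S3) or its dual requires one. Their boundary maps form a shuffle.

\begin{figure}
\begin{tikzpicture}[scale=.8]
\draw (0,0) rectangle (5,4);
\draw (1.5,0)--(1.5,4);
\draw (1.5,.8)--(5,.8);
\draw[dashed] (1.5,3.3)--(5,.8)--(1.5,2.1);
\node at (.75,2) {tame};
\node at (2.2,1.25) {$a$};
\node at (4,3) {$b$};
\node[below] at (0,0) {$0$};
\node[below] at (1.5,0) {$x$};
\node[below] at (5,0) {$c$};
\node[right] at (5,.8) {$\lambda(c)$};
\begin{scope}[xshift=8cm]
\draw (0,0) rectangle (5,4);
\draw (1.5,0)--(1.5,4);
\draw (1.5,.8)--(5,.8);
\draw (1.5,3.3)--(5,3.3);
\draw[dashed] (1.5,3.3) to[bend left=12] (5,.8);
\draw[dashed] (1.5,3.3) to[bend right=12] (5,.8);
\node at (.75,2) {tame};
\node at (2.2,1.35) {$a$};
\node at (4.3,2.7) {$b$};
\node[below] at (0,0) {$0$};
\node[below] at (1.5,0) {$x$};
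\node[below] at (5,0) {$c$};
\node[right] at (5,.8) {$\lambda(c)$};
\node[right] at (5,3.3) {$\rho(x)$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:strips}The two cases of claim~\ref{cl:strips}. The dashed lines indicate $f$ and $g$ inside $Q$.}
\end{figure}

\begin{claim}\label{cl:strips}
If $c$ is closing, then there is $x<c$ such that $[0,x]\times[0,1]$ and $[x,c]\times[0,1]$ are both in $X_4$.
\end{claim}
Let $C$ be the class of $0$, so that $C\subseteq[0,c)$ by claim~\ref{cl:ends}. We shall choose $x\in C$, and then the first strip is in $X_2$. There are two cases, shown in figure~\ref{fig:strips}.

If $C$ omits its supremum, take $x$ from claim~\ref{cl:stair} and let $Q=[x,c]\times[\lambda(c),1]$. Since $\lambda(c)<f(x)$, this rectangle is proper and its side $W$ has the same open trace as $\{x\}\times[0,1]$. Its side $N$ is sealed because $g(x)<1$. By claim~\ref{cl:corner} and (C2), $Q$ is in $X_3$.

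If $C$ contains its supremum, let $x$ be that supremum, which is opening, and let $Q=[x,c]\times[\lambda(c),\rho(x)]$. This rectangle is proper by \eqref{eq:strict}. By claim~\ref{cl:corner} and its dual, its boundary map fits $(a,b)$ and all four sides are sealed. By claim~\ref{cl:shuffle} and (C1), $Q$ is in $X_3$.

In both cases the part of $[x,c]\times[0,1]$ to the South of $Q$ has an interior missing $A^+$, and the part to the North, if any, has an interior missing $A^-$. These parts are in $X_0$, so the strip is a column over $X_3$. This proves the claim.

\medskip

To finish, let $c$ be the supremum of the closing points, or $0$ if there are none. If $c>0$ then $c$ is itself closing, because each $[x,c]$ with $x<c$ contains an interval $[x,c']$ with $c'>x$ closing. Let $o$ be the supremum of the class of $c$. There is no closing point beyond $c$, so by claim~\ref{cl:ends} the interval $[c,o]$ is tame, and $o$ is opening or equal to $1$. Apply claim~\ref{cl:strips} to $[0,c]$ if $c>0$, claim~\ref{cl:tame} to $[c,o]$, and the dual of claim~\ref{cl:strips} to $[o,1]$ if $o<1$. This cuts the square into at most five vertical strips, each in $X_4$. Hence the square is in $X_5$.
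\end{proof}

\begin{theorem}\label{thm:decidable}
The temporal logics of $(\reals^2,<)$ and $(\reals^2,\leq)$ are decidable.
\end{theorem}
\begin{proof}
Let $\partial_\infty$ be the boundary map of the standard labelling. No model has height greater than $n+5$, so lemmas~\ref{lem:truth}, \ref{lem:sound} and~\ref{lem:main} give
\begin{equation}\label{eq:criterion}
\phi\text{ is satisfiable over }(\reals^2,<)\iff\partial_\infty\in B_{5(n+5)}.
\end{equation}
The finite sets $B_i$ can be computed one after another. Lemma~\ref{lem:refl} deals with the reflexive frame.
\end{proof}

\section{Complexity}\label{sec:complexity}

We use Savitch's theorem \cite{Sav70} in the following form. Reachability in a directed graph whose vertices are strings of $\ell$ bits can be decided deterministically in space $O(\ell^2)$, in addition to the space needed to test one edge.

\begin{theorem}\label{thm:complexity}
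Satisfiability and validity of temporal formulas are PSPACE-complete, both over $(\reals^2,<)$ and over $(\reals^2,\leq)$.
\end{theorem}
\begin{proof}
PSPACE is closed under complement, so we consider satisfiability. Name each inner label by its lexicographically first type. A label then takes $O(n)$ bits, and we can recognise labels, compare them and find what they demand and supply by running through the subsets of $\Sigma$. A boundary map takes $O(n^2)$ bits.

Membership of $B_0$ is checked directly. We test whether $\partial\in B_{i+1}$ by making calls, one at a time, to the test for $B_i$. Consider the graph on boundary maps with an edge from each map to each of its horizontal joins with a member of $B_i$. Then $\partial$ is a row over $B_i$ exactly when it is reachable from a member of $B_i$, and Savitch's theorem decides this in space $O(n^4)$. Columns are treated in the same way. To see whether $\partial$ is a completion, run through all pairs of labels and all lists of at most $n+1$ boundary maps, checking membership of $B_i$ and the conditions of definitions~\ref{def:patterns} and~\ref{def:completion}. Thus each level of the recursion adds space $O(n^4)$, and \eqref{eq:criterion} is decided in space $O(n^5)$ once $\Sigma$ has been listed. With lemma~\ref{lem:refl}, both problems are in PSPACE.

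For hardness, the formulas without $\P$ which are valid over $(\reals^2,\leq)$ are exactly the theorems of $\mathbf{S4.2}$ \cite{Gol80}, and $\mathbf{S4.2}$ is PSPACE-hard (\cite[theorem~20]{Sha05}, following \cite{Lad77}). So the reflexive problem is PSPACE-hard, and by lemma~\ref{lem:refl} the irreflexive one is too.
\end{proof}

Two questions remain which the argument does not address.
\begin{enumerate}
\item Does the decomposition into five strips also shorten the proof for slower than light accessibility \cite{HM18}? There the labels along a light line need not be monotone.
\item Is the temporal logic decidable when there are two or more spatial dimensions? Hirsch and Reynolds \cite{HR18} conjecture that it is not.
\end{enumerate}

\end{document}
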